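\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\Lat}{\operatorname{Lat}}
\newcommand{\CycLat}{\operatorname{CycLat}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\ol}{\overline}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[A Toeplitz corona theorem for arbitrary kernels]
{The Toeplitz corona problem for algebras of multipliers on an
arbitrary reproducing kernel Hilbert space}
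\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fA$ be a weak$^*$-closed algebra of multipliers on a reproducing
kernel Hilbert space $H$, and let $F$ be a row over $\fA$ with a right
inverse of norm at most $\delta^{-1}$ on each cyclic invariant
subspace. Hamilton and Raghupathi solved $FG=1$ in $\fA$ when $H$ is a
complete Nevanlinna-Pick space. We show that for every $H$ there is a
solution of supremum norm at most $\sqrt\pi\,\delta^{-1}$, with entries
in the weak$^*$ closure of $\fA$ among the bounded functions. If the
multiplier norm of $\fA$ is the supremum norm, the entries lie in $\fA$
and the optimal bound $\delta^{-1}$ holds. An example shows that, in
general, no solution need be a multiplier. The proofs rest on a plank
inequality, which gives a predual factorization theorem for all
kernels.
\end{abstract}

\subjclass[2020]{Primary 47A57; Secondary 30H80, 46E22, 47L45}
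\keywords{NP interpolation, reproducing kernel, corona theorem, plank
theorem}
\maketitle

\section{Introduction}\label{S:intro}

This paper removes the hypothesis on the kernel from the Toeplitz corona
theorem of Hamilton and Raghupathi \cite[Theorem 5.2]{HR}. Their theorem
concerns a row $F$ over a unital weak$^*$-closed algebra $\fA$ of
multipliers on a complete Nevanlinna-Pick (NP) space. If $F$ has a right
inverse of norm at most $\delta^{-1}$ on the cyclic invariant subspaces
of $\fA$, then $FG=1$ for a column $G$ over $\fA$ of multiplier norm at
most $\delta^{-1}$. We prove that on \emph{every} reproducing kernel
Hilbert space this condition produces a solution of supremum norm at
most $\sqrt\pi\,\delta^{-1}$, whose entries are weak$^*$ limits of
elements of $\fA$. Whenever the multiplier norm of $\fA$ is the supremum
norm, the entries belong to $\fA$ and the bound is the optimal
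$\delta^{-1}$ (Theorem~\ref{T:corona}).

The change of norm is unavoidable. The word-for-word extension of
\cite[Theorem 5.2]{HR} to all kernels is false, even for two functions
in the full multiplier algebra and even if no bound is requested
(Theorem~\ref{T:counter}). We also show that the existence of a solution
does not require the right inverses to be uniformly bounded
(Theorem~\ref{T:nonuniform}). On complete NP spaces this gives a
solution in $\fA$ under a weaker hypothesis than that of \cite{HR}.

Cyclic subspaces of $H\otimes\ell^2$ always suffice for problems of this
kind, by trace class duality; see \cite{McC,RW,HR}. The difficulty is to
stay inside $H$, and earlier work does so by exploiting the structure of
the space. Amar \cite{Amar} and Trent and Wick \cite{TW} treated the
ball and the polydisk, and Raghupathi and Wick \cite{RW} treated
subalgebras of $H^\infty$. Douglas and Sarkar \cite{DS} recast the method
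in terms of Hilbert modules. Douglas \cite{Dou} formulates the principle
for general modules. His Theorem~7.1 applies to subnormal modules in
which the kernel functions are multipliers with closed range and each
sum $\sum|\lambda_jk_{x_j}|^2$ is the squared modulus of a single
function. Sawyer and Wick \cite{SW} assume that the kernel functions are
invertible multipliers, and use convex combinations of shifted norms in
place of subspaces of $H$.

Our route is the duality method of Sarason \cite{Sar}, in the form given
to it by Davidson and Hamilton \cite{DH} and used in \cite{HR}. It
requires weak$^*$-continuous functionals to be represented by one pair
of vectors. Such factorizations were known for complete NP spaces
\cite{DH,HR}, for the Hardy spaces of the ball and polydisk
(Bercovici and Westwood \cite{BW}; see \cite{Ham}), and for reproducing
kernel subspaces of $L^2(X,\mu)$ (Prunaru \cite{Pru}). Here the first
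vector is obtained by maximizing a weighted product of point
evaluations. That choice comes from Ball's complex plank theorem
\cite{Ball}, in the form presented by Ortega-Moreno \cite{OM}. We know of
no earlier source for the integral estimates that we prove for this
vector, or for their use in factorization.

Section~\ref{S:tnp} states a tangential interpolation theorem for
arbitrary kernels. The estimates for the maximizing vector occupy
Section~\ref{S:plank}. In Section~\ref{S:predual} they are converted
into a factorization theorem, from which the interpolation theorem
follows. Section~\ref{S:TC} contains the corona theorems and the
counterexample.

\section{Tangential interpolation in the supremum norm}\label{S:tnp}

Let $H$ be a reproducing kernel Hilbert space on a set $X$, with kernel
functions $k_x$. Our only standing assumption is that $k_x\ne0$ for all
$x$. A multiplier $f\in M(H)$ satisfies $M_f^*k_x=\ol{f(x)}k_x$, so
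$\|f\|_\infty\le\|M_f\|$, where $\|\cdot\|_\infty$ is the supremum norm
on $X$.

We keep the terminology of \cite{HR}. A \emph{dual algebra of
multipliers} is a unital weak$^*$-closed subalgebra $\fA$ of $M(H)$. The
closure of $\fA h$ is written $\fA[h]$, and $\CycLat(\fA)$ consists of
these subspaces as $h$ runs over $H$. For an invariant subspace $L$, put
$k^L(x,y)=\ip{P_Lk_y,k_x}$. The spaces $C(\fA)$ and $R(\fA)$ consist of
the columns and rows over $\fA$ that act boundedly between $H$ and
$H\otimes\ell^2$, and $C_n(\fA)$ consists of the columns of length $n$.
For $F\in R(\fA)$, the restriction of $M_F$ to $L\otimes\ell^2$, regarded
as a map into $L$, is $M_F^L$. Elements of $H\otimes\ell^2$ are viewed as
$\ell^2$-valued functions, and $|\cdot|$ is the norm of $\ell^2$ or
$\bC^n$.

Let $\fA^\infty$ be the weak$^*$ closure of $\fA$ in
$\ell^\infty(X)=\ell^1(X)^*$. It is a closed subalgebra. If $\fA$
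consists of holomorphic functions on a domain, then so does
$\fA^\infty$, by the theorems of Montel and Krein-Smulian. We write
$C(\fA^\infty)$ for the columns $G$ over $\fA^\infty$ with
$\|G\|_\infty=\sup_x|G(x)|<\infty$. This is a weak$^*$-closed subspace of
$\ell^\infty(X,\ell^2)=\ell^1(X,\ell^2)^*$, and $C_n(\fA^\infty)$ is
defined similarly.

\begin{defn}
A dual algebra of multipliers $\fA$ is \emph{uniform} if
$\|M_f\|=\|f\|_\infty$ for all $f\in\fA$.
\end{defn}

On norm-bounded subsets of $M(H)$, the weak$^*$ topology is the topology
of pointwise convergence. The Krein-Smulian theorem therefore shows that
$\fA^\infty=\fA$ when $\fA$ is uniform, and that the two weak$^*$
topologies then have the same continuous functionals. The same is true
if the two norms are merely equivalent on $\fA$.

The following is our interpolation theorem. Its proof is deferred to
Section~\ref{S:predual}.

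\begin{thm}\label{T:tangential}
Suppose $\fA$ is a dual algebra of multipliers on a reproducing kernel
Hilbert space $H$. Let $E\subset X$, and let $v_x\in\ell^2$ and
$w_x\in\bC$ for $x\in E$. Assume that
\begin{equation}\label{E:pick}
 \big[(\ip{v_y,v_x}-w_x\ol{w_y})\,k^L(x,y)\big]_{x,y\in E}\ge0
 \quad\text{for all }L\in\CycLat(\fA).
\end{equation}
Then there is $G\in C(\fA^\infty)$ with $\ip{G(x),v_x}=w_x$ on $E$ and
$\|G\|_\infty\le\sqrt\pi$. One can take $\|G\|_\infty\le1$ in each of the
following cases:
\begin{enumerate}
\item[(a)] $\fA$ is uniform;
\item[(b)] the problem is scalar, that is, $v_x=e_1$ for all $x\in E$.
\end{enumerate}
\end{thm}

\section{Extremal vectors and a plank inequality}\label{S:plank}

In this section $\mu$ is a finitely supported probability measure on
$X$. The function $u\mapsto\prod_x|u(x)|^{\mu(x)}$, with the product
taken over the support of $\mu$, is weakly continuous on $H$. It is not
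identically zero, since finitely many hyperplanes cannot cover $H$. Hence
it attains a positive maximum on the unit ball at some unit vector $h$,
which we call \emph{extremal} for $\mu$. Such an $h$ has no zeros on the
support of $\mu$, and by homogeneity
\begin{equation}\label{E:extremal}
 \int\log|u/h|\,d\mu\le\log\|u\|\qquad(u\in H).
\end{equation}

\begin{lem}\label{L:plank}
Let $h$ be extremal for $\mu$. For $0<p<2$ and $u\in H$,
\begin{equation}\label{E:Lp}
 \int|u/h|^p\,d\mu\le\frac{p\pi/2}{\sin(p\pi/2)}\,\|u\|^p .
\end{equation}
For $g\in H\otimes\ell^2$,
\begin{equation}\label{E:vector}
 \int\frac{|g|}{|h|}\,d\mu\le\sqrt\pi\,\|g\| .
\end{equation}
\end{lem}

\begin{proof}
Let $\|u\|=1$ and $t>0$. Apply \eqref{E:extremal} to $h+te^{i\theta}u$
and average over $\theta$. The mean of $\|h+te^{i\theta}u\|^2$ is
$1+t^2$. Jensen's formula on the left and concavity of the logarithm on
the right give
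\[
 \int\log^+|tu/h|\,d\mu\le\tfrac12\log(1+t^2).
\]
Now integrate against $p^2t^{-p-1}\,dt$. Since
\[
 \int_0^\infty\log^+(tr)\,\frac{p^2\,dt}{t^{p+1}}=r^p,
 \qquad
 \int_0^\infty\tfrac12\log(1+t^2)\,\frac{p^2\,dt}{t^{p+1}}
 =\frac{p\pi/2}{\sin(p\pi/2)},
\]
we obtain \eqref{E:Lp}.

By monotone convergence, it suffices to prove \eqref{E:vector} for a
finite column $g=(g_i)$. We use the usual Gaussian averaging. Let
$u=\sum\gamma_ig_i$, where the $\gamma_i$ are independent complex
Gaussians with mean zero and $\mathbb E|\gamma_i|^2=1$. Then
$\mathbb E|u(x)|=\frac{\sqrt\pi}2|g(x)|$ and $\mathbb E\|u\|\le\|g\|$.
Taking expectations in \eqref{E:Lp} with $p=1$, where the constant is
$\pi/2$, proves \eqref{E:vector}.
\end{proof}

For $\xi:X\to\bC^n$ define
$T\xi=\sum_x\mu(x)\,\ol{h(x)}^{\,-1}k_x\otimes\xi(x)\in H^{(n)}$, again
summing over the support. The map $T$ is linear, acts entry by entry,
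and satisfies
\[
 \ip{g,T\xi}=\int\frac{\ip{g(x),\xi(x)}}{h(x)}\,d\mu(x)
 \qquad(g\in H^{(n)}).
\]
The constant in \eqref{E:Lp} is less than $4$ when $p=3/2$, and
$4^{2/3}<3$. So Lemma~\ref{L:plank} and H\"older's inequality give
\begin{equation}\label{E:T}
 \|T\xi\|\le\sqrt\pi\,\|\xi\|_\infty,
 \qquad
 \|T\xi\|\le3n\Big(\int|\xi|^3\,d\mu\Big)^{1/3}.
\end{equation}

The first estimate is the source of the constant $\sqrt\pi$. The rest of
this section is needed to reach the constant $1$. The idea is that $fh$
is nearly extremal if $f$ is a contractive multiplier of modulus nearly
one. It should then nearly satisfy the Lagrange equation of the extremal
problem.

\begin{lem}\label{L:stable}
Let $h$ be extremal for $\mu$ and let $\|M_f\|\le1$. Then
\[
 \|Tf-fh\|\le9\eta^{1/3},\qquad\text{where }\
 \eta=\int\log\frac1{|f|}\,d\mu .
\]
In particular, $T1=h$.
\end{lem}

\begin{proof}
The left side is at most $\sqrt\pi+1$, so assume $\eta\le1$. Fix a unit
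vector $u$ and $t>0$, and put $\psi=u/h$. By \eqref{E:extremal}, the
inequality $\log s\le s-1$, and $\|fh\|\le1$,
\[
 \int\log|f+te^{i\theta}\psi|\,d\mu
 \le\tfrac12\log\|fh+te^{i\theta}u\|^2
 \le t\re\big(e^{i\theta}\ip{u,fh}\big)+\tfrac12t^2 .
\]
Multiply by $1+\cos\theta\ge0$ and average over $\theta$. For $a\ne0$,
the power series of the logarithm shows that
\[
 \frac1{2\pi}\int_0^{2\pi}\log|a+e^{i\theta}b|\,(1+\cos\theta)\,d\theta
 =\log\max(|a|,|b|)+\frac{\re(\ol ab)}{2\max(|a|,|b|)^2}.
\]
Set $m=\max(|f|,t|\psi|)$. Since $\int\log m\,d\mu\ge-\eta$, we find
\[
 \int\frac{\re(\ol f\psi)}{m^2}\,d\mu
 \le\re\ip{u,fh}+t+\frac{2\eta}t .
\]

Next we remove the denominator. Where $m\le1$ we have
$|f\psi|\le m^2/t$, so
\[
 |f\psi|\,|1-m^{-2}|\le\frac{1-m^2}t\le\frac{1-|f|^2}t
 \le\frac2t\log\frac1{|f|}.
\]
Where $m>1$ we have $t|\psi|>1$, so
$|f\psi|\,|1-m^{-2}|\le|\psi|\le t^{1/2}|\psi|^{3/2}$. Now
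$\int\ol f\psi\,d\mu=\ip{u,Tf}$, and $\int|\psi|^{3/2}\,d\mu\le4$ by
\eqref{E:Lp}. Therefore
\[
 \re\ip{u,Tf-fh}\le t+\frac{4\eta}t+4t^{1/2}.
\]
Take $t=\eta^{2/3}$, or let $t\to0$ if $\eta=0$, and then take the
supremum over $u$.
\end{proof}

To pass from functions to columns we use the theorem of Aleksandrov
\cite{Alek} and L{\o}w \cite{Low}: for every $n$ there is a nonconstant
bounded holomorphic function on the unit ball $\bB_n$ whose boundary
values have modulus one almost everywhere. The next lemma normalizes such
an inner function by Frostman's device. Let $\sigma$ be normalized
surface measure on $\partial\bB_n$.

\begin{lem}\label{L:inner}
There is a holomorphic $\Theta:\bB_n\to\bD$ with $\nabla\Theta(0)\ne0$
such that
\[
 \omega(r)=\int\log\frac1{|\Theta(r\zeta)|}\,d\sigma(\zeta)
\]
is bounded on $[0,1)$ and tends to $0$ as $r\to1$.
\end{lem}

\begin{proof}
Let $\Theta_0$ be a nonconstant inner function. Automorphisms of the ball
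preserve nontangential approach and null sets on the sphere. After
composing with one, we may assume $\nabla\Theta_0(0)\ne0$. For
$|\alpha|=1/2$ put
$\Theta_\alpha=(\Theta_0-\alpha)/(1-\ol\alpha\Theta_0)$. The corresponding
function $\omega_\alpha$ is nonnegative, and it is nonincreasing by
subharmonicity. By Jensen's formula, the mean of $\omega_\alpha(r)$ over
the circle $|\alpha|=1/2$ is
\[
 -\int\log\max\big(|\Theta_0(r\zeta)|,\tfrac12\big)\,d\sigma(\zeta),
\]
which tends to $0$ as $r\to1$. By Fatou's lemma, $\omega_\alpha(r)\to0$
for almost every $\alpha$. Choose such an $\alpha$ different from
$\Theta_0(0)$, so that $\omega_\alpha(0)<\infty$, and let
$\Theta=\Theta_\alpha$.
\end{proof}

\begin{prop}\label{P:sharp}
For every $n$ and $\ep>0$ there is $\tau>0$ with the following property.
Suppose $\fA$ is uniform, $h$ is extremal for $\mu$, and
$\xi:X\to\bC^n$ satisfies $\|\xi\|_\infty\le1$. If there is
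$W\in C_n(\fA)$ with
\[
 \|W\|_\infty<1\quad\text{and}\quad\re\int\ip{W,\xi}\,d\mu\ge1-\tau,
\]
then $\|T\xi\|\le1+\ep$.
\end{prop}

\begin{proof}
We write $o(1)$ for a quantity bounded by a function of $n$ and $\tau$
alone that tends to $0$ with $\tau$. The hypothesis gives
\begin{equation}\label{E:close}
 \int(1-|W|)\,d\mu\le\tau,\qquad\int|W-\xi|^2\,d\mu\le2\tau .
\end{equation}
Let $\Theta$ be as in Lemma~\ref{L:inner}. For a unitary $n\times n$
matrix $U$, put $f_U(x)=\Theta(UW(x))$. The homogeneous expansion of
$\Theta$ converges uniformly on the ball of radius $\|W\|_\infty$. Since
$\fA$ is uniform, it follows that $f_U\in\fA$ and $\|M_{f_U}\|\le1$, and
that $f_U$ depends on $U$ continuously in norm. With $dU$ denoting Haar
measure,
\[
 \iint\log\frac1{|f_U|}\,d\mu\,dU=\int\omega(|W|)\,d\mu=o(1)
\]
by \eqref{E:close} and the two properties of $\omega$.
Lemma~\ref{L:stable} and the concavity of the cube root now yield
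\begin{equation}\label{E:average}
 \int\|Tf_U-f_Uh\|\,dU=o(1).
\end{equation}

Let $\ell$ be the linear part of $\Theta$, and let
$c=|\nabla\Theta(0)|^2/n>0$. For $z\in\bB_n$ and $1\le i\le n$,
\[
 \int\Theta(Uz)\,\ol{\ell(Ue_i)}\,dU
 =\int\ell(Uz)\,\ol{\ell(Ue_i)}\,dU=cz_i .
\]
The first equality holds because replacing $U$ by $e^{i\theta}U$ and
averaging eliminates the homogeneous terms of degree other than one. Thus
the entries of $W$ satisfy $cW_i=\int\ol{\ell(Ue_i)}\,f_U\,dU$. The map
$f\mapsto Tf-fh$ is bounded and linear on $\fA$, so \eqref{E:average}
implies $\|TW-Wh\|=o(1)$.

Since $\ip{Wh,TW}=\int|W|^2\,d\mu\le1$, we get
$\|Wh\|^2\le1+o(1)\|Wh\|$. Hence $\|Wh\|\le1+o(1)$, and so
$\|TW\|\le1+o(1)$. Finally, $\int|\xi-W|^3\,d\mu\le4\tau$ by
\eqref{E:close}, and \eqref{E:T} gives $\|T\xi-TW\|=o(1)$.
\end{proof}

\section{Predual factorization and interpolation}\label{S:predual}

A weak$^*$-continuous functional is represented by a measure of countable
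support, for which an extremal vector need not exist. A weak limit of
extremal vectors will serve instead.

\begin{lem}\label{L:limit}
Let $\mu$ be a probability measure with countable support $S\subset X$.
There are finite sets $S_j$ increasing to $S$, and extremal vectors $h_j$
for $\mu_j=\mu|_{S_j}/\mu(S_j)$, which converge weakly to a vector $h$
with the following properties.
\begin{enumerate}
\item[(i)] $\|h\|\le1$, $h$ has no zeros on $S$, and \eqref{E:vector}
holds for $\mu$ and $h$.
\item[(ii)] Let $T_j$ be the map associated with $\mu_j$ and $h_j$. If
$\xi:X\to\bC^n$ is bounded and $g\in H^{(n)}$, then
$\ip{g,T_j\xi}\to\int\ip{g,\xi}\,h^{-1}\,d\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
Take any exhaustion of $S$ by nonempty finite sets, and pass to a
subsequence along which $h_j$ converges weakly, hence pointwise. Note
that $\mu\le\mu_j$ on $S_j$. For $x\in S_j$, the inequality \eqref{E:Lp}
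with $p=1$ and $u=k_x$ gives $|h_j(x)|\ge\frac2\pi\mu(x)\|k_x\|$. So $h$
has no zeros on $S$, and Fatou's lemma completes the proof of (i).

The functions $1_{S_j}\ip{g,\xi}/h_j$ converge pointwise on $S$. By
\eqref{E:Lp} they are bounded in $L^{3/2}(\mu)$, so they converge in
$L^1(\mu)$. As $\mu(S_j)\to1$, this proves (ii).
\end{proof}

\begin{thm}\label{T:factor}
Suppose $\fA$ is a dual algebra of multipliers on a reproducing kernel
Hilbert space $H$, and $\phi$ is a weak$^*$-continuous functional on
$C_n(\fA^\infty)$. Let $E\subset X$ be finite and let $\ep>0$. Then there
are $h\in H$ with no zeros on $E$ and $K\in H^{(n)}$ such that
\[
 \phi(G)=\ip{Gh,K}\quad(G\in C_n(\fA)),\qquad
 \|h\|\le1,\qquad\|K\|\le(1+\ep)\sqrt\pi\,\|\phi\| .
\]
The factor $\sqrt\pi$ can be omitted if $\fA$ is uniform. It can also be
omitted if $n=1$ and $\phi(1)=\|\phi\|$.
\end{thm}

\begin{proof}
We may assume $\|\phi\|=1$. Fix a small $\tau>0$. The predual of
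$C_n(\fA^\infty)$ is a quotient of $\ell^1(X,\bC^n)$, so
$\phi(G)=\sum_x\ip{G(x),\nu(x)}$ with $\sum_x|\nu(x)|<1+\tau$. Choose a
probability measure $\mu$, with countable support containing $E$, such
that $|\nu(x)|\le(1+\tau)\mu(x)$ for all $x$. Then
\[
 \phi(G)=(1+\tau)\int\ip{G,\xi}\,d\mu
\]
for some $\xi$ with $\|\xi\|_\infty\le1$. Apply Lemma~\ref{L:limit}. By
\eqref{E:T} and part (ii) of that lemma, $(1+\tau)T_j\xi$ converges weakly
to a vector $K$. Taking $g=Gh$ in (ii) shows that $\ip{Gh,K}=\phi(G)$.
Moreover,
\[
 \|K\|\le(1+\tau)\liminf_j\|T_j\xi\|\le(1+\tau)\sqrt\pi .
\]

Suppose $\fA$ is uniform. Then $\fA^\infty=\fA$, so there is
$W\in C_n(\fA)$ with $\|W\|_\infty<1$ and $\re\phi(W)>1-\tau$. Thus
$\re\int\ip{W,\xi}\,d\mu>1-2\tau$, and the same holds for $\mu_j$ when $j$
is large. If $\tau$ was chosen small enough in terms of $n$ and $\ep$,
Proposition~\ref{P:sharp} gives $\|K\|\le1+\ep$.

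Suppose instead that $n=1$ and $\phi(1)=1$. Then
$\re\int\xi\,d\mu_j>1-2\tau$ for large $j$, whence
$\int|1-\xi|^3\,d\mu_j\le8\tau$. Since $T_j1=h_j$, we obtain
$\|T_j\xi\|\le1+6\tau^{1/3}$ from \eqref{E:T}. Again $\|K\|\le1+\ep$ for
small $\tau$.
\end{proof}

Recall that a dual algebra has property $A_1(1)$ if each
weak$^*$-continuous functional of norm less than one has the form
$A\mapsto\ip{Ah,K}$ with $\|h\|\|K\|<1$. The case $n=1$ of the theorem
extends the results of \cite{BW,Pru} on multiplier algebras, and it uses
no embedding of $H$ in an $L^2$ space.

\begin{cor}
Every uniform dual algebra of multipliers has property $A_1(1)$.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{T:tangential}]
By weak$^*$ compactness we may assume that $E$ is finite. The $v_x$ then
lie in the range of an isometry $V:\bC^n\to\ell^2$. If $G$ solves the
problem for the vectors $V^*v_x$, then $VG$ solves the original problem
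and has the same norm. So we may assume $v_x\in\bC^n$.

Let $\kappa=1$ if $\fA$ is uniform, and let $\kappa=\sqrt\pi$ otherwise.
The set
\[
 \big\{(\ip{G(x),v_x})_{x\in E}:
 G\in C_n(\fA^\infty),\ \|G\|_\infty\le\kappa\big\}
\]
is compact, convex and balanced. Suppose it does not contain $(w_x)$.
Then there are scalars $c_x$ with $\sum c_xw_x=1$ such that the functional
$\phi(G)=\sum c_x\ip{G(x),v_x}$ satisfies $\kappa\|\phi\|<1$. By
Theorem~\ref{T:factor}, $\phi(G)=\ip{Gh,K}$, where $\|h\|\le1$,
$\|K\|<1$ and $h$ has no zeros on $E$. Put $L=\fA[h]$ and
$a_x=\ol{c_x/h(x)}$, and define
\[
 K'=\sum_{x\in E}a_x\,P_Lk_x\otimes v_x,\qquad
 J=\sum_{x\in E}a_x\ol{w_x}\,P_Lk_x .
\]
We have $\ip{Gh,K'}=\phi(G)$ for all $G\in C_n(\fA)$, and the vectors $Gh$
are dense in $L^{(n)}$. So $K'$ is the projection of $K$ onto $L^{(n)}$,
and $\|K'\|<1$. On the other hand $\ip{h,J}=\sum c_xw_x=1$, so
$\|J\|\ge1$. But \eqref{E:pick} says that $\|J\|\le\|K'\|$. This
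contradiction proves the general statement and case (a).

For (b), let $B\subset\bC^E$ be the algebra of restrictions to $E$ of
functions in $\fA^\infty$, with the quotient norm. This norm is attained,
by weak$^*$ compactness, and we have just shown that $w=(w_x)\in B$. It
remains to prove that $\|w\|_B\le1$. We use Cole's theorem that the
quotient of a uniform algebra by a closed ideal is isometrically
isomorphic to an algebra of Hilbert space operators \cite[\S50]{BD}.
Accordingly, regard $B$ as a unital algebra of operators.

The diagonal entries in \eqref{E:pick} show that $|w_x|\le1$. For $0<r<1$
we may therefore form $q=(1+rw)/(1-rw)\in B$. Take a vector state of $B$
and write it as $b\mapsto\sum c_xb(x)$. The functional
$\phi(f)=\sum c_xf(x)$ on $\fA^\infty$ satisfies $\|\phi\|=\phi(1)=1$.
Factor it by the last clause of Theorem~\ref{T:factor}, and define $L$,
$a_x$ and $K'=\sum a_xP_Lk_x$ as above. Then $\|h\|\le1$,
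$\|K'\|\le1+\ep$ and $\ip{h,K'}=1$, so $\|h-K'\|^2\le2\ep+\ep^2$.

By \eqref{E:pick}, the rule $AP_Lk_x=\ol{w_x}P_Lk_x$ defines a contraction
on the span of the $P_Lk_x$ with $x\in E$. The operator
$Q=(1+rA)(1-rA)^{-1}$ satisfies $\re Q\ge0$ and $\|Q\|\le2/(1-r)$. Hence
\[
 \re\sum c_xq(x)=\re\ip{h,QK'}
 \ge-\frac{2(1+\ep)}{1-r}\sqrt{2\ep+\ep^2}.
\]
Let $\ep\to0$. Since the state was arbitrary, the operator $q$ has
positive real part. Its Cayley transform $rw=(q-1)(q+1)^{-1}$ is therefore
a contraction. Now let $r\to1$.
\end{proof}

\section{The Toeplitz corona problem for arbitrary kernels}\label{S:TC}

Given $F=[f_1,f_2,\dots]\in R(\fA)$, we look for a column $G$ with
$FG=\sum f_ig_i=1$. For $H^\infty$ acting on the Hardy space of the disk,
Arveson \cite{Arv} and Schubert \cite{Sch} showed that the single
inequality $M_FM_F^*\ge\delta^2I$ suffices. Ball, Trent and Vinnikov
\cite{BTV} proved the same for the full multiplier algebra of a complete
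NP space, and \cite{HR} reaches its subalgebras by imposing the inequality
on cyclic subspaces. We can now allow any kernel.

\begin{thm}\label{T:corona}
Suppose $\fA$ is a dual algebra of multipliers on an arbitrary reproducing
kernel Hilbert space $H$. Let $F\in R(\fA)$ and $\delta>0$ satisfy
\begin{equation}\label{E:toeplitz}
 M_F^L(M_F^L)^*\ge\delta^2I_L\quad\text{for all }L\in\CycLat(\fA).
\end{equation}
Then there is $G\in C(\fA^\infty)$ with
\[
 FG=1\quad\text{and}\quad\|G\|_\infty\le\sqrt\pi\,\delta^{-1}.
\]
If $\fA$ is uniform, then $G$ can be chosen with entries in $\fA$ and
$\|G\|_\infty\le\delta^{-1}$.
\end{thm}

\begin{proof}
Put $v_x=(\ol{f_i(x)})_i$, so that $\ip{G(x),v_x}=F(x)G(x)$ and
$(M_F^L)^*P_Lk_x=P_Lk_x\otimes v_x$. Testing \eqref{E:toeplitz} on linear
combinations of the $P_Lk_x$ gives \eqref{E:pick} with $E=X$ and
$w_x=\delta$. Apply Theorem~\ref{T:tangential} and divide the resulting
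column by $\delta$.
\end{proof}

\begin{eg}
Suppose that $\|M_G\|=\|G\|_\infty$ for all columns over $M(H)$, and let
$\fA$ be any dual subalgebra. Then \eqref{E:toeplitz} is \emph{equivalent}
to the existence of $G\in C(\fA)$ with $FG=1$ and
$\|M_G\|\le\delta^{-1}$. Indeed, such a $G$ restricts to a right inverse
of every $M_F^L$. So Theorem~\ref{T:corona} computes the least norm of a
solution exactly.

This covers all Bergman spaces, and the Hardy space of any bounded domain
in $\bC^d$ with $C^2$ boundary. It also covers every holomorphic kernel on
the ball or polydisk that is the product of the Szeg\H{o} kernel and
another positive kernel, whether or not the coordinate multipliers are
subnormal. The kernels $(1-\ip{z,w})^{-a}$ on $\bB_d$ with $1<a<d$ belong
neither to this class nor to the complete NP class. For them the first
part of the theorem gives a solution in $H^\infty(\bB_d)$.
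\end{eg}

If no estimate is wanted, the uniformity in \eqref{E:toeplitz} can be
dropped, and it is enough to solve one equation in each subspace. For
complete NP spaces we use \cite[Corollary 4.3]{HR}: on such a space, every
weak$^*$-continuous functional on $C(\fA)$ has the form
$G\mapsto\ip{Gh,K}$, with $K\in H\otimes\ell^2$ and $h$ cyclic for $M(H)$.

\begin{thm}\label{T:nonuniform}
Suppose $\fA$ is a dual algebra of multipliers on $H$ and $F\in R(\fA)$.
Assume that for each $h\in H$ there is $g\in\fA[h]\otimes\ell^2$ with
$Fg=h$. Then $FG=1$ for some $G\in C(\fA^\infty)$. If $H$ is a separable
complete NP space, the assumption is needed only for $h$ cyclic for
$M(H)$, and $G$ can be chosen in $C(\fA)$.
\end{thm}

\begin{proof}
Let $\mathcal C$ be $C(\fA^\infty)$ with the supremum norm in the first
case, and $C(\fA)$ with the multiplier norm in the second. Suppose there
is no solution in $\mathcal C$. For $m\ge1$, the set
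$\{FG:G\in\mathcal C,\ \|G\|\le4^m\}$ is convex, balanced and compact in
the product topology of $\bC^X$, and it omits $1$. So there is a finitely
supported family $(c^m_x)_x$ with $\sum_xc^m_x=1$ such that
\[
 \phi_m(G)=\sum_xc^m_xF(x)G(x)
\]
has norm less than $4^{-m}$ on $\mathcal C$. We claim that there are a
constant $R$ and a vector $h$, with no zeros on the support of any $c^m$,
such that
\begin{equation}\label{E:hump}
 |\phi_m(G)|\le R\,2^{-m}\|Gh\|\qquad(G\in C(\fA),\ m\ge1).
\end{equation}

In the first case, represent $\phi_m$ by $\nu_m\in\ell^1(X,\ell^2)$ of
norm less than $4^{-m}$. Choose a countably supported probability measure
$\mu\ge\sum_m2^m|\nu_m|$ which is positive on the support of every $c^m$.
Lemma~\ref{L:limit}(i) gives \eqref{E:hump} with $R=\sqrt\pi$.

In the second case, index the entries of a column by $\bN\times\bN$, so
that it is a stack $(G_1,G_2,\dots)$ of columns. The functional
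$\sum_m2^m\phi_m(G_m)$ is weak$^*$-continuous, because the series
converges in norm. It therefore equals $\sum_m\ip{G_mh,K_m}$ with
$K=(K_m)$ square summable and $h$ cyclic for $M(H)$. A cyclic vector has
no zeros, and \eqref{E:hump} holds with $R=\|K\|$.

Now take $g\in\fA[h]\otimes\ell^2$ with $Fg=h$, and finite columns
$G^{(j)}$ over $\fA$ with $G^{(j)}h\to g$. Then $F(x)G^{(j)}(x)\to1$
wherever $h(x)\ne0$, so $\phi_m(G^{(j)})\to1$. By \eqref{E:hump},
$1\le R\,2^{-m}\|g\|$ for all $m$, which is impossible.
\end{proof}

It is natural to hope that \eqref{E:toeplitz} always yields a solution in
$C(\fA)$. We show that it does not.

\begin{thm}\label{T:counter}
There are a reproducing kernel Hilbert space $H$ on a countable set and a
row $F=[f_1,f_2]$ of multipliers such that
$M_F^L(M_F^L)^*\ge\frac13I_L$ for every $L\in\Lat(M(H))$, but
$f_1g_1+f_2g_2=1$ has no solution in $M(H)$.
\end{thm}

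\begin{proof}
The construction joins two spaces in which the equation is solvable, and
uses Hartogs' phenomenon to exclude a common solution. Let
$\Delta_1=5\bD\times\bD$ and $\Delta_2=\bD\times5\bD$. The squared norm of
$\sum c_{jk}z_1^jz_2^k$ is $\sum25^j|c_{jk}|^2$ in $H^2(\Delta_1)$ and
$\sum25^k|c_{jk}|^2$ in $H^2(\Delta_2)$. Put
\[
 F=[\,2-z_1,\ 2-z_2\,],\qquad
 G_1=\begin{bmatrix}0\\(2-z_2)^{-1}\end{bmatrix},\qquad
 G_2=\begin{bmatrix}(2-z_1)^{-1}\\0\end{bmatrix}.
\]
On $\Delta_i$ we have $FG_i=1$, $|G_i|\le1$ and $|F|^2\le58$.

Let $Y_1\subset Y_2\subset\cdots$ be finite subsets of $\bD^2$ with dense
union. For fixed $m$, let $\|\cdot\|_i$ be the quotient norm of
$H^2(\Delta_i)$ on functions on $Y_m$, and use the same notation for
columns. Multiplication by $G_i$ is contractive for $\|\cdot\|_i$. By
finite dimensionality there is $N_m\ge1$ such that
\[
 \|(G_1-G_2)1_Zb\|_1\le N_m\|b\|_2
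 \quad\text{for all }Z\subset Y_m\text{ and }b\in\bC^{Y_m}.
\]
Let $H_m$ be the space of functions $u=(u',u'')$ on two disjoint copies of
$Y_m$, with
\[
 \|u\|^2=\|u'\|_1^2+N_m^2\|u''-u'\|_2^2 .
\]
Let $H=\bigoplus_mH_m$, a space of functions on the disjoint union of all
these copies. Define $F$ on each copy by restriction. It is a row
multiplier of $H$ of norm at most $\sqrt{58}$.

We first check the inequality. Given $u\in H_m$, put $b=u''-u'$ and
$Z=\{y\in Y_m:u''(y)=0\}$. Define $g=(g',g'')\in H_m^{(2)}$ by
\[
 g'=G_1u'+(G_1-G_2)1_Zb,\qquad g''=g'+G_2b .
\]
Then $Fg=u$. Off $Z$ we have $g'=G_1u'$. On $Z$ we have $b=-u'$, so
$g'=G_2u'$ and $g''=0$. Thus $g$ vanishes wherever $u$ does. Also
\[
 \|g\|^2\le\big(\|u'\|_1+N_m\|b\|_2\big)^2+N_m^2\|b\|_2^2\le3\|u\|^2 .
\]
Now let $L\in\Lat(M(H))$ and $u\in L$, and carry out this construction in
each summand. The indicator function of a point is a multiplier, so $L$
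contains the indicator of every point where $u\ne0$. The resulting $g$
therefore lies in $L^{(2)}$, with $Fg=u$ and $\|g\|^2\le3\|u\|^2$. This
gives $M_F^L(M_F^L)^*\ge\frac13I_L$.

Suppose that $FG=1$ for a column multiplier $G$ of norm $R$. Let
$(G',G'')$ be its restriction to the two copies of $Y_m$. Applying $M_G$
to $(1,1)\in H_m$, which has norm at most $1$, gives $\|G'\|_1\le R$ and
$\|G''-G'\|_2\le R$. Applying it to $(0,1)$, which has norm at most $N_m$,
gives $\|G''\|_2\le R$. Hence $G'$ extends to a column over
$H^2(\Delta_1)$ and to a column over $H^2(\Delta_2)$, both of norm at most
$2R$.

Take weak limits of these extensions along a subsequence as $m\to\infty$.
The two limits agree on a dense subset of $\bD^2$. They therefore have the
same Taylor series $P=\sum c_{jk}z_1^jz_2^k$, and $FP=1$ on $\bD^2$. The
coefficients satisfy
\[
 |c_{jk}|\le2R\min(5^{-j},5^{-k})\le2R\,5^{-(j+k)/2}.
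\]
So $P$ converges on $\sqrt5\,\bD^2$, and $FP=1$ there. This is absurd,
because $F(2,2)=0$.
\end{proof}

\begin{rem}
One quantitative question is left open. We do not know whether $\sqrt\pi$
can be replaced by $1$ in Theorem~\ref{T:corona} for algebras that are not
uniform. Theorem~\ref{T:tangential}(b) shows that this is possible for
scalar interpolation. It cannot be achieved by sharpening
\eqref{E:vector}. To see this, let $H$ be the space of linear functions on
$\partial\bB_N$, with the coordinates as an orthonormal basis, and let
$g(x)=x/\sqrt N$. Then $\|g\|=1$, and every unit vector $h$ satisfies
\[
 \int\frac{|g|}{|h|}\,d\sigma
 =\frac{\sqrt\pi\,\Gamma(N)}{\sqrt N\,\Gamma(N-\frac12)}
 \longrightarrow\sqrt\pi\qquad(N\to\infty).
\]
Approximating $\sigma$ by finitely supported measures and using lower
semicontinuity, we find that the constant in \eqref{E:vector} is best
possible.
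\end{rem}

\begin{thebibliography}{99}

\bibitem{Alek} A. B. Aleksandrov, \emph{The existence of inner functions
in a ball}, Mat. Sb. \textbf{118} (1982), 147--163.

\bibitem{Amar} E. Amar, \emph{On the Toeplitz corona problem}, Publ. Mat.
\textbf{47} (2003), 489--496.

\bibitem{Arv} W. Arveson, \emph{Interpolation problems in nest algebras},
J. Funct. Anal. \textbf{20} (1975), 208--233.

\bibitem{BTV} J. A. Ball, T. T. Trent and V. Vinnikov, \emph{Interpolation
and commutant lifting for multipliers on reproducing kernel Hilbert
spaces}, Oper. Theory Adv. Appl. \textbf{122} (2001), 89--138.

\bibitem{Ball} K. Ball, \emph{The complex plank problem}, Bull. London
Math. Soc. \textbf{33} (2001), 433--442.

\bibitem{BW} H. Bercovici and D. Westwood, \emph{The factorization of
functions in the polydisc}, Houston J. Math. \textbf{18} (1992), 1--6.

\bibitem{BD} F. F. Bonsall and J. Duncan, \emph{Complete Normed Algebras},
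Springer, 1973.

\bibitem{DH} K. R. Davidson and R. Hamilton, \emph{Nevanlinna-Pick
interpolation and factorization of linear functionals}, arXiv:1008.1090.

\bibitem{Dou} R. G. Douglas, \emph{Connections of the corona problem with
operator theory and complex geometry}, arXiv:1212.0455.

\bibitem{DS} R. G. Douglas and J. Sarkar, \emph{Some remarks on the
Toeplitz corona problem}, arXiv:0905.1659.

\bibitem{Ham} R. Hamilton, \emph{Pick interpolation in several variables},
arXiv:1110.0445.

\bibitem{HR} R. Hamilton and M. Raghupathi, \emph{The Toeplitz corona
problem for algebras of multipliers on a Nevanlinna-Pick space},
arXiv:1104.3821.

\bibitem{Low} E. L{\o}w, \emph{A construction of inner functions on the
unit ball in $\bC^p$}, Invent. Math. \textbf{67} (1982), 223--229.

\bibitem{McC} S. McCullough, \emph{Nevanlinna-Pick type interpolation in a
dual algebra}, J. Funct. Anal. \textbf{135} (1996), 93--131.

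\bibitem{OM} O. Ortega-Moreno, \emph{The complex plank problem,
revisited}, arXiv:2111.03961.

\bibitem{Pru} B. Prunaru, \emph{A factorization theorem for multiplier
algebras of reproducing kernel Hilbert spaces}, Canad. Math. Bull.
\textbf{56} (2013), 400--406.

\bibitem{RW} M. Raghupathi and B. D. Wick, \emph{Duality, tangential
interpolation, and Toeplitz corona problems}, arXiv:0912.2340.

\bibitem{Sar} D. Sarason, \emph{Generalized interpolation in $H^\infty$},
Trans. Amer. Math. Soc. \textbf{127} (1967), 179--203.

\bibitem{SW} E. T. Sawyer and B. D. Wick, \emph{The corona problem for
kernel multiplier algebras}, arXiv:1410.8862.

\bibitem{Sch} C. F. Schubert, \emph{The corona theorem as an operator
theorem}, Proc. Amer. Math. Soc. \textbf{69} (1978), 73--76.

\bibitem{TW} T. T. Trent and B. D. Wick, \emph{Toeplitz corona theorems
for the polydisk and the unit ball}, Complex Anal. Oper. Theory \textbf{3}
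(2009), 729--738.

\end{thebibliography}

\end{document}
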